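\documentclass[letterpaper,reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,dsfont,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
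\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathds{1}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Navier--Stokes laws and Gaussian measures are singular]{Navier--Stokes laws and Gaussian measures are mutually singular at every positive time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nikov and Tolomeo proved that the law of a Navier--Stokes solution on $\TT^d$, $d\ge2$, is singular with respect to the heat evolution of the Gaussian measure $\mu_0$ with covariance $(-\Delta)^{-\alpha}$, for almost every time. We show that there are no exceptional times. Moreover, the equation may carry an arbitrary force, and the heat evolution may be replaced by any Gaussian measure whose covariance eigenvalues satisfy $\lambda_j\ge\exp(-Cj^{2/d})$ for infinitely many $j$. This includes the Gaussian measures produced by linearised Navier--Stokes flows. When the initial law is $\mu_0$, no condition on the eigenvalues is needed: at every positive time, the law of the solution is singular with respect to every Gaussian measure.

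The proof shows that the range of the flow contains too few long arithmetic progressions to have positive Gaussian measure.
\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Navier--Stokes equations on $\TT^d=(\RR/2\pi\ZZ)^d$, $d\ge2$, written as
\begin{equation}\label{NSE}\tag{NSE}
\partial_tu=\Delta u+B(u,u)+f,\qquad B(u,v)=-\Pi\dv(u\otimes v).
\end{equation}
Here $\Pi$ is the Leray projection, and $u(t)$ belongs to the space $H$ of real, mean-zero, divergence-free fields in $L^2(\TT^d)$. The force $f$ is any fixed mean-zero, divergence-free distribution on $(0,\infty)\times\TT^d$, the basic case being $f=0$. We ask whether, for random initial data, the law of $u(t)$ can have a density with respect to a Gaussian measure.

For many Hamiltonian equations the answer is positive, by the quasi-invariance theory that began with Tzvetkov \cite{Tzv15}, although singularity also occurs \cite{CT,Coe26}. There are positive results for randomly forced fluids as well \cite{CHT25}. For \eqref{NSE} with $f=0$, the question was taken up by Nikov and Tolomeo \cite{NT26}. Let $\mu_0$ be the centred Gaussian measure on mean-zero, divergence-free fields with covariance $(-\Delta)^{-\alpha}$, and let $\mu_s=(\re^{s\Delta})_\#\mu_0$. They consider an arbitrary initial law on $H^\sigma$, with $\frac d2+6<\sigma<\alpha-\frac d2$, and prove that for each $s_0\ge0$ its evolution at time $t$ is singular with respect to $\mu_{s_0+t}$ for \emph{almost every} $t>0$. Their argument works at Lebesgue points of a set of times, so it gives no information at a prescribed time. They also expect singularity to persist when the heat flow is replaced by other linear parabolic flows, such as the one in \cite{KN25}.

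We settle both points by studying the range of the flow. Fix $\sigma>\frac d2$. We call a distributional solution of \eqref{NSE} \emph{regular} on a compact interval $I$ if it lies in $C(I;H)$ and is bounded in $H^\sigma$. For $t>0$, let
\[
\cR_t=\{u(t): u\text{ is a regular solution on }[t-\delta,t]\text{ for some }0<\delta\le t\}.
\]
Let $\WP(t)$ be the set of data $u_0\in H$ admitting a solution in $C([0,t];H)\cap L^2(0,t;H^\sigma)$ which is regular on some $[t-\delta,t]$. This solution is unique, and we write $\Phi_t(u_0)=u(t)$. These sets and maps are Borel (Lemma~\ref{lem:Borel}). For a probability measure $\nu_0$ on $H$, the measure
\[
\nu_t=(\Phi_t)_\#(\1_{\WP(t)}\nu_0)
\]
is concentrated on $\cR_t$.

\begin{defn}
Let $\gamma$ be a Gaussian measure on $H$, with any mean, and let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of its covariance. We say that $\gamma$ is \emph{thick} if, for some $C>0$,
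\begin{equation}\label{eq:thick}
\lambda_j\ge\exp(-Cj^{2/d})\quad\text{for infinitely many }j.
\end{equation}
\end{defn}

No assumption is made on the eigenvectors. The measure $\mu_s$ is thick for all $s>0$ and $\alpha\in\RR$, since its $j$-th eigenvalue has the form $|n|^{-2\alpha}\re^{-2s|n|^2}$ with $|n|\sim j^{1/d}$.

\begin{thm}\label{thm:main}
Let $d\ge2$, $\sigma>\frac d2$, and let $f$ be any force. Then
\[
\gamma(\cR_t)=0
\]
for every $t>0$ and every thick Gaussian measure $\gamma$. Hence $\nu_t\perp\gamma$ for every initial law $\nu_0$. In particular, $\nu_t\perp\mu_s$ for all $t,s>0$ and all $\alpha\in\RR$.
\end{thm}

Thus the exceptional sets of times in \cite[Theorem 1.1]{NT26} are empty. Since $\nu_0$ is arbitrary, some condition on $\gamma$ is necessary (Remark~\ref{rmk:shear}). For the usual Gaussian initial data we can remove it altogether. Let $V_N\subset H$ be the space of fields with frequencies $|n|\le N$, and let $\|\cdot\|_\gamma$ denote the Cameron--Martin norm of $\gamma$. We consider Gaussian measures $\gamma_0$ such that, for some $C>0$,
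\begin{equation}\label{eq:CM}
\|h\|_{\gamma_0}\le\re^{CN^2}\|h\|_{L^2}\qquad\text{for all }N\ge1,\ h\in V_N.
\end{equation}
This holds for every $\mu_s$, $s\ge0$, and whenever the Cameron--Martin space is one of the Sobolev spaces $H^k$.

\begin{thm}\label{thm:all}
Let $\gamma_0$ be a Gaussian measure on $H$ satisfying \eqref{eq:CM}, for instance $\mu_0$ with $\alpha>\frac d2$, and let $\nu_0\ll\gamma_0$. Then, for every force and every $t>0$, the measure $\nu_t$ is singular with respect to every Gaussian measure on $\cD'(\TT^d;\RR^d)$.
\end{thm}

We next turn to linear parabolic equations
\begin{equation}\label{eq:linear}
\partial_tz=\Delta z+\cL(t)z,\qquad \|\cL(t)z\|_{L^2}\le\beta(t)\|\nabla z\|_{L^2},\qquad\beta\in L^2(0,T),
\end{equation}
where $\cL(t)\colon H^1\to H$ is linear and strongly measurable in $t$. The linearisation of \eqref{NSE} around any solution in $L^2(0,T;H^\sigma)$ has this form. Let $\Psi_T\colon H\to H$ be the map $z(0)\mapsto z(T)$.

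\begin{cor}\label{cor:linear}
Let $k\ge0$, and suppose that $\Psi_T$ extends to a bounded map $H^{-k}\to H$. Let $\vartheta$ be a Gaussian random variable in $H^{-k}$ whose law satisfies \eqref{eq:CM}. Then $\Law(\bar u+\Psi_T\vartheta)$ is thick for every $\bar u\in H$. It is therefore singular with respect to $\nu_t$, for every $\nu_0$ and every $t>0$.
\end{cor}

Finally, \cite[Corollary 1.2]{NT26} gives singularity at almost every time for arbitrary continuations of the flow past blow-up. Here exceptional times can occur, and we determine how many. For $f=0$ and $v\in H^\sigma$, let $T^*(v)>0$ be the lifespan of the $H^\sigma$ solution with datum $v$. Put $T^*(v)=0$ for $v\notin H^\sigma$.

\begin{cor}\label{cor:ext}
Let $f=0$, let $\cE$ be a Borel set of divergence-free distributions, and let $\tilde\Phi_t\colon\cE\to\cE$, $t\ge0$, be Borel maps with $\tilde\Phi_0=\mathrm{id}$ and
\begin{equation}\label{eq:consistent}
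\tilde\Phi_{s+r}(u_0)=\Phi_r(\tilde\Phi_s(u_0))\qquad\text{whenever }0<r<T^*(\tilde\Phi_s(u_0)).
\end{equation}
For every probability measure $\nu_0$ on $\cE$ there is a countable set $\cC$ such that $(\tilde\Phi_t)_\#\nu_0\perp\gamma$ for all $t\in(0,\infty)\setminus\cC$ and all thick $\gamma$ with $\gamma(H^\sigma)=1$.

Conversely, given $\alpha>\frac d2$ and a countable set $\cC\subset(0,\infty)$, there are such $\cE$, $\tilde\Phi$ and $\nu_0$ with $(\tilde\Phi_t)_\#\nu_0\not\perp\mu_t$ for all $t\in\cC$.
\end{cor}

\subsection{Heuristics and strategy of the proof}
A set of positive Gaussian measure contains long arithmetic progressions, with any step that is small in the Cameron--Martin norm. If $\mu_s(\cR_t)>0$, we can therefore find solutions $u^0,\dots,u^L$ with $u^j(t)=u^0(t)+jh$, where $h$ has frequency about $N$ and size $\eps=\re^{-AN^2}$. The $m$-th difference of these solutions in $j$ does not see the force. Near time $t$ it should resemble the $m$-linear term of the Picard expansion with datum $h$. That term contains frequencies of order $mN$, so at time $t-\delta$ it should have size about
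\[
\eps^m\re^{\delta m^2N^2}=\re^{(\delta m^2-Am)N^2}.
\]
For $m>A/\delta$ this is incompatible with the boundedness of the solutions.

As the backward problem is ill-posed, we run this argument in reverse. A Carleman estimate shows that, after parabolic rescaling, the $m$-th difference grows backwards in time at an exponential rate $O(m)$. Letting $N\to\infty$, we obtain a band-limited field on $\RR^d$ whose $m$-th Picard term grows at rate $O(m)$ rather than $m^2$. We call such fields \emph{tame}. An explicit computation shows that suitable sums of two plane waves are not tame, and this suffices for $\mu_s$.

For a general thick measure, the available steps form a space of dimension $N^d$ about which nothing else is known. We use the invariance of tameness under complex translations. A suitable imaginary translation makes the space almost invariant under real translations, and plane waves can then be recovered in the limit. Gaussian measures which are not thick are handled, for Theorem~\ref{thm:all}, by a covering argument.

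Several ingredients have precedents. The increasingly fast divergence of successive Picard iterates is pointed out in \cite[Section 1.1]{NT26}. Divergence of time Taylor series for Burgers-type equations was shown by \L ysik \cite{Lys09}. Barnes, Liew and Titi \cite[Section 2.2]{BLT26} study backward extendability for $d=3$. For analytic data and forces, they obtain a genericity result under perturbation by trigonometric polynomials, by showing that certain polynomial coefficients are very large. Lemma~\ref{lem:waves} is in a similar spirit, and uses the chain of modes familiar from \cite{MS61}. Theorem~\ref{thm:main}, however, requires no analyticity, and the Cameron--Martin space need not contain any non-zero trigonometric polynomial. Our backward estimates adapt classical tools from backward uniqueness \cite{LM60,BT73}, and the use of high differences is a discrete form of higher-order linearisation, as in \cite{KLU18}. The imaginary translation argument is a quantitative form of degeneration under a torus action, based on the convex function of Kempf and Ness \cite{KN79}.

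\subsection{Notation}
The torus $\TT^d$ carries normalised Lebesgue measure, and $H^k$ is the Sobolev space of real, mean-zero, divergence-free fields. We write $D=-\ri\nabla$ and $e_\xi(x)=\re^{\ri\xi\cdot x}$. The dot product on $\CC^d$ is bilinear, and $\Pi_\xi a=a-|\xi|^{-2}(a\cdot\xi)\xi$. The sharp Fourier projectors onto $|\xi|\le\rho$ and $|\xi|>\rho$ are $P_{\le\rho}$ and $P_{>\rho}$. A \emph{progression of length $L$ with step $h$} is a family $u,u+h,\dots,u+Lh$.

Let $\bA$ be the space of vector- or matrix-valued functions $v=\int_{\RR^d}e_\xi\,\hat v(\rd\xi)$ on $\RR^d$, where $\hat v$ is a finite complex measure. The norm $\|v\|_\bA$ is the total variation of $\hat v$. It is invariant under translations, dilations and complex conjugation, and
\[
\|v\|_{L^\infty}\le\|v\|_\bA,\qquad\|u\otimes v\|_\bA\le\|u\|_\bA\|v\|_\bA.
\]
For a periodic function it is the $\ell^1$ norm of the Fourier coefficients, so $H^\sigma$ embeds in $\bA$. Finally, $\bA_R$ is the space of complex divergence-free vector fields in $\bA$ with spectrum in $\{|\xi|\le R\}$.

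\subsection{Further remarks}
\begin{remark}[Rough data]
Theorem~\ref{thm:main} uses regularity only just before time $t$. For $f=0$ it thus applies to every class of solutions that are smooth at positive times, including those with data in the critical space $H^{\frac d2-1}$ \cite{FK64}. In Theorem~\ref{thm:all} with $f=0$ and $\gamma_0=\mu_0$, the whole subcritical range $\alpha>d-1$ is covered. Indeed, for $\frac d2<\sigma<\alpha-\frac d2+1$ the data lie in $H^{\sigma-1}$, and they belong to $\WP(t)$ for all $t$ before blow-up.
\end{remark}

\begin{remark}[Data assimilation]
In dimension two, Konen and Nickl \cite{KN25} prove that the centred and rescaled posterior law of the solution converges, in a Wasserstein distance, to the law of a linearised flow. That flow has smooth coefficients, and its Gaussian datum has Cameron--Martin space $H^{-1}$ \cite[Section 2.3.1]{KN25}. After normalising the period and the viscosity, Corollary~\ref{cor:linear} applies. The two laws are therefore mutually singular at each positive time, for every sample size, and the convergence fails in total variation. This confirms the expectation in \cite{NT26}.
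\end{remark}

\begin{remark}[On thickness]\label{rmk:shear}
Let $f=0$. On shear flows $(0,\dots,0,\theta(x_1,\dots,x_{d-1}))$, the equation reduces to the heat equation. So $\cR_t$ carries Gaussian measures with $\log(1/\lambda_j)\sim j^{2/(d-1)}$, and the exponent $\frac2d$ in \eqref{eq:thick} cannot be replaced by $\frac2{d-1}$. We do not treat the exponents in between. Nor do we decide whether $\cR_t$ is null for every Gaussian measure of full support.
\end{remark}

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} introduces tame fields and recalls some linear theory. Section~\ref{sec:gauss} contains the probabilistic estimates. In Section~\ref{sec:local} we show that progressions in the range of the flow produce tame fields. In Section~\ref{sec:sing} we show that tame fields are scarce, and prove the results above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Picard terms and tame fields}
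We write $v_k\wto v$ in $\bA_R$ if $(v_k)$ is bounded in $\bA_R$ and $\hat v_k\to\hat v$ weakly-$*$. \emph{Limit points} will always refer to this convergence. Every bounded sequence has one. For bounded sequences, $v_k\wto v$ is equivalent to pointwise convergence. This convergence is preserved by products and by Fourier multipliers with continuous symbols. The symbol of $\Pi\dv$ has norm at most $|\xi|$, so it is continuous on all of $\RR^d$.

For $v\in\bA_R$ and $s\in\CC$, define the Picard terms by $W_1[v](s)=\re^{s\Delta}v$ and
\[
W_m[v](s)=\sum_{k=1}^{m-1}\int_0^s\re^{(s-s')\Delta}B\bigl(W_k[v](s'),W_{m-k}[v](s')\bigr)\,\rd s',\qquad m\ge2.
\]
Since $\Delta$ is bounded on $\bA_{mR}$, the function $W_m[v]$ is entire with values in $\bA_{mR}$. It is a homogeneous polynomial of degree $m$ in $v$. Integrating along the segment $[0,s]$, we find by induction that
\begin{equation}\label{eq:Wbound}
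\|W_m[v](s)\|_\bA\le C_{m,R}\|v\|_\bA^m\,|s|^{m-1}\exp\bigl(m^2R^2\max\{0,-\operatorname{Re}s\}\bigr).
\end{equation}
By induction and dominated convergence, $v_k\wto v$ implies $W_m[v_k](s)\wto W_m[v](s)$.

\begin{defn}
A field $v\in\bA_R$ is \emph{$R$-tame} if, for every $m\ge1$,
\[
\sup_{r\ge1}\ r^{1-m}\re^{-mR^2r}\|W_m[v](-r)\|_{L^\infty}<\infty.
\]
\end{defn}

\begin{lemma}\label{lem:tame}
Let $R>0$.
\begin{enumerate}[label=(\roman*)]
\item If the $v_k$ are $R$-tame and $v_k\wto v$, then $v$ is $R$-tame.
\item If $v$ is $R$-tame and $y\in\RR^d$, then $\re^{y\cdot D}v$ is $R$-tame.
\item Suppose that $v+\tau v'$ is $R$-tame for all $\tau\in\RR$. Then each coefficient of the polynomial $\tau\mapsto W_m[v+\tau v'](-r)$ is $O(r^{m-1}\re^{mR^2r})$ in $L^\infty$ for $r\ge1$. In particular, $v+\ri v'$ is $R$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be $R$-tame. Fix $x\in\RR^d$ and a unit vector $a\in\CC^d$, and put
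\[
g(s)=s^{1-m}\re^{mR^2s}\,a\cdot W_m[v](s,x).
\]
By \eqref{eq:Wbound}, $g$ is entire of exponential type, and $|g|\le C_{m,R}\|v\|_\bA^m$ on the imaginary axis. By tameness it is bounded on the negative real axis. The Phragm\'en--Lindel\"of principle in the two left quadrants shows that $g$ is bounded on the left half-plane. It is then bounded there by its supremum on the imaginary axis. Hence
\[
\|W_m[v](-r)\|_{L^\infty}\le C_{m,R}\|v\|_\bA^m\,r^{m-1}\re^{mR^2r},\qquad r>0.
\]
This bound is uniform on bounded sets of tame fields and passes to pointwise limits, which proves (i).

For (ii), the operator $\re^{y\cdot D}$ respects products and commutes with multipliers, so $W_m[\re^{y\cdot D}v]=\re^{y\cdot D}W_m[v]$. On $\bA_{mR}$ it acts as convolution with a Schwartz function, so it is bounded for the $L^\infty$ norm. Item (iii) follows by Lagrange interpolation at $\tau=0,\dots,m$.
\end{proof}

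\subsection{Basic lemmas}
By the standard energy method, \eqref{eq:linear} has a unique solution in $C([0,T];H)\cap L^2(0,T;H^1)$ for each datum in $H$, and
\begin{equation}\label{eq:energy}
\sup_{0\le t\le T}\|z(t)\|_{L^2}\le\exp\bigl(\tfrac14\|\beta\|_{L^2}^2\bigr)\|z(0)\|_{L^2}.
\end{equation}
If $z(0)\in H^1$, the solution lies in $L^2(0,T;H^2)$ and $\partial_tz\in L^2(0,T;H)$. The next lemma is the Dirichlet quotient argument of Bardos and Tartar \cite{BT73}.

\begin{lemma}\label{lem:BT}
There is $C=C(T,\|\beta\|_{L^2})$ such that $\|\Psi_Th\|_{L^2}\ge\re^{-CN^2}\|h\|_{L^2}$ for all $N\ge1$ and $h\in V_N$.
\end{lemma}

\begin{proof}
Let $z(0)=h\ne0$. As long as $z\neq0$, put $\omega=z/\|z\|_{L^2}$ and $q=\|\nabla\omega\|_{L^2}^2$. Then
\[
\tfrac12q'=-\|(-\Delta-q)\omega\|_{L^2}^2+\langle(-\Delta-q)\omega,\cL\omega\rangle\le\tfrac14\beta^2q,
\]
so $q\le N^2\exp(\frac12\|\beta\|_{L^2}^2)$. Integrating $(\log\|z\|_{L^2})'\ge-q-\beta\sqrt q$ shows that $z$ never vanishes and gives the bound.
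\end{proof}

Multiplication by an $H^\sigma$ function is bounded on $H^1$. Hence the difference of two solutions $u,u'\in C([0,T];H)\cap L^2(0,T;H^\sigma)$ of \eqref{NSE} solves \eqref{eq:linear} with
\begin{equation}\label{eq:diff}
\cL z=B(u,z)+B(z,u'),\qquad\beta\lesssim\|u\|_{H^\sigma}+\|u'\|_{H^\sigma}.
\end{equation}
In particular, solutions in this class are unique.

For $M\in\NN$, let $K_{t,M}$ be the set of final values $u(t)$ of regular solutions on $[t-t/M,t]$ which are bounded by $M$ in $H^\sigma$ on that interval. Let $\WP_M(t)\subset\WP(t)$ be the set of data whose solution satisfies this bound and also $\|u\|_{L^2(0,t;H^\sigma)}\le M$. Then $\cR_t=\bigcup_MK_{t,M}$ and $\WP(t)=\bigcup_M\WP_M(t)$.

\begin{lemma}\label{lem:Borel}
The set $K_{t,M}$ is compact in $H$. The set $\WP_M(t)$ is closed in $H$, and $\Phi_t$ is Lipschitz on it.
\end{lemma}

\begin{proof}
Let $u_k$ be solutions as in the definition of $K_{t,M}$. Then $u_k-u_1$ is bounded in $L^\infty H^\sigma$, and its time derivative is bounded in $L^\infty H^{\sigma-2}$. By Arzel\`a--Ascoli, a subsequence of $(u_k)$ converges in $C([t-t/M,t];H)$. The equation and the bounds pass to such limits, which proves compactness. On $\WP_M(t)$, the map $u_0\mapsto u\in C([0,t];H)$ is Lipschitz by \eqref{eq:energy} and \eqref{eq:diff}. Closedness follows by the same passage to the limit.
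\end{proof}

\section{Gaussian estimates}\label{sec:gauss}

We refer to \cite{Bog98} for the general theory. If $\gamma$ is a Gaussian measure on $H$ and $\phi_j$ are orthonormal eigenvectors for its non-zero eigenvalues, then $\|h\|_\gamma^2=\sum_j\lambda_j^{-1}\langle h,\phi_j\rangle^2$ on their closed span, and $\|h\|_\gamma=\infty$ elsewhere. The Cameron--Martin formula gives
\begin{equation}\label{eq:TV}
|\gamma(Z-h)-\gamma(Z)|\le\|h\|_\gamma\qquad\text{for every Borel set }Z.
\end{equation}
We start with a version of Steinhaus's lemma.

\begin{lemma}\label{lem:AP}
Let $K\subset H$ be compact with $\gamma(K)>0$, and let $L\in\NN$. There is $\eta>0$ such that $K$ contains a progression of length $L$ with step $h$ whenever $\|h\|_\gamma\le\eta$.
\end{lemma}

\begin{proof}
Choose an open set $O\supset K$ with $\gamma(O\setminus K)<\gamma(K)/(2L)$. Since $\|h\|_{L^2}\le\lambda_1^{1/2}\|h\|_\gamma$, for small $\eta$ we have $K+jh\subset O$ for $1\le j\le L$. Then $K\setminus(K-jh)\subset(O\setminus K)-jh$. By \eqref{eq:TV}, this set has measure less than $\gamma(K)/L$ if $\eta$ is small. So $\bigcap_{j=0}^L(K-jh)$ has positive measure.
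\end{proof}

The next two lemmas are needed only for Theorem~\ref{thm:all}.

\begin{lemma}\label{lem:cover}
Suppose that $\gamma$ is not thick, and let $b,c>0$. There are closed sets $Z_N\subset H$ with $\gamma(Z_N)\to1$ which, for large $N$, can be covered by at most $\exp(cN^{d+2})$ balls of radius $\re^{-bN^2}$.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is centred. Put $\eps=\re^{-bN^2}$ and $J=\lfloor cN^d/(2b)\rfloor$, and let $Q$ be the orthogonal projection onto the first $J$ eigenvectors. Since $j^{-2/d}\log\lambda_j\to-\infty$, we have $\sum_{j>J}\lambda_j\le\eps^3$ for large $N$. By Chebyshev's inequality, the measure of
\[
Z_N=\{u:\|u\|_{L^2}\le N,\ \|u-Qu\|_{L^2}\le\eps/2\}
\]
tends to $1$. This set is covered by $(1+4N/\eps)^J$ balls of radius $\eps$. For large $N$, this number is at most $\eps^{-2J}\le\exp(cN^{d+2})$.
\end{proof}

\begin{lemma}\label{lem:ball}
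Let $\gamma_0$ be a Gaussian measure on $H$ satisfying \eqref{eq:CM}, and let $\nu=(\Phi_t)_\#(\1_{\WP_M(t)}\gamma_0)$. There are $b,c>0$ such that, for all $N\ge1$, every ball of radius $\re^{-bN^2}$ in $H$ has $\nu$-measure at most $\exp(-2cN^{d+2})$.
\end{lemma}

\begin{proof}
Since $V_N$ lies in the Cameron--Martin space, a sample of $\gamma_0$ can be written as $\zeta+u'$, where $\zeta$ is a standard Gaussian vector in $(V_N,\|\cdot\|_{\gamma_0})$ and $u'$ is independent of $\zeta$. Fix $u'$ and a ball of radius $\re^{-bN^2}$. Suppose that $\zeta_1+u'$ and $\zeta_2+u'$ lie in $\WP_M(t)$ and are mapped into this ball. By \eqref{eq:CM}, \eqref{eq:diff} and Lemma~\ref{lem:BT},
\[
\|\zeta_1-\zeta_2\|_{\gamma_0}\le2\re^{(C-b)N^2}\le\re^{-N^2},
\]
provided that $b$ is large in terms of $t$, $M$ and $\gamma_0$. A set of diameter at most $\rho$ in $\RR^n$ lies in a cube of side $\rho$, so its standard Gaussian measure is at most $\rho^n$. Since $\dim V_N\gtrsim N^d$, the result follows on integrating in $u'$.
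\end{proof}

\section{Local theory}\label{sec:local}

The aim of this section is the following statement. The parameter $N$ tends to infinity along a sequence of real numbers, and periodicity is meant in each coordinate.

\begin{prop}[Progressions produce tame fields]\label{prop:blowup}
Let $t,A>0$ and $M\in\NN$. There is $R=R(d,\sigma,t,M,A)$ with the following property. Let $v_N$ be real $2\pi N$-periodic fields with $\sup_N\|v_N\|_\bA<\infty$. Suppose that, for each $L$ and all sufficiently large $N$, the set $K_{t,M}$ contains a progression of length $L$ with step
\begin{equation}\label{eq:step}
h_N=N\re^{-AN^2}v_N(N\,\cdot).
\end{equation}
Then $\|P_{>R}v_N\|_\bA\to0$. Moreover, for any points $x_N\in\RR^d$, every limit point of $P_{\le R}v_N(x_N+\cdot)$ is $R$-tame.
\end{prop}

We first prove a Carleman estimate in $\bA$. The variable $r$ is backward time. Given $S\ge1$, put
\[
\varphi(r)=2r-\frac{r^2}{2S},\qquad\|w\|_{(\kappa)}=\sup_{0\le r\le S}\re^{-\kappa\varphi(r)}\|w(r)\|_\bA.
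\]
On $[0,S]$ we have $1\le\varphi'\le2$ and $r\le\varphi(r)\le2r$.

\begin{lemma}\label{lem:Carleman}
Let $w,F,G\in C([0,S];\bA)$ have a common spatial period and satisfy
\[
\partial_rw+\Delta w=\Pi\dv(F+G).
\]
Then, for $\rho>0$ and $0\le r\le S$,
\begin{equation}\label{eq:high}
\|P_{>\rho}w(r)\|_\bA\le\re^{-\rho^2(S-r)}\|w(S)\|_\bA+\int_r^S\frac{\re^{-\frac34\rho^2(r'-r)}}{\sqrt{r'-r}}\|P_{>\rho}(F+G)(r')\|_\bA\,\rd r'.
\end{equation}
Moreover, there is an absolute constant $C_0$ such that, for all $\kappa\ge1$,
\begin{equation}\label{eq:Carleman}
\|w\|_{(\kappa)}\le C_0\Bigl(\|w(0)\|_\bA+\re^{-\kappa S}\|w(S)\|_\bA+\sqrt S\,\|F\|_{(\kappa)}+\sqrt\kappa\,\|G\|_{(\kappa-1)}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The Fourier coefficient at frequency $\xi$ solves $\hat w'=|\xi|^2\hat w+g$, where $|g|\le|\xi||\hat F+\hat G|$. We integrate from $S$, use $|\xi|\re^{-|\xi|^2\tau/4}\le\tau^{-1/2}$, and sum over $|\xi|>\rho$. This gives \eqref{eq:high}.

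Now take $\rho=2\sqrt\kappa$. Since $\varphi(r')-\varphi(r)\le2(r'-r)$ for $r'\ge r$, \eqref{eq:high} yields
\[
\|P_{>\rho}w\|_{(\kappa)}\le\re^{-\kappa S}\|w(S)\|_\bA+\|F+G\|_{(\kappa)}\int_0^\infty\tau^{-1/2}\re^{-\kappa\tau}\,\rd\tau,
\]
which is bounded by the right-hand side of \eqref{eq:Carleman}.

For $|\xi|\le\rho$, let $z=\re^{-\kappa\varphi}\hat w$. Then $z'=az+\re^{-\kappa\varphi}g$, where $a=|\xi|^2-\kappa\varphi'$ satisfies $a'=\kappa/S$. Fix $r$. If $a(r)\le0$, we integrate the equation from $0$ to $r$. If $a(r)>0$, we integrate it from $S$ to $r$. In both cases, $\int_{r'}^ra\le-\kappa(r-r')^2/(2S)$ for all $r'$ in the interval of integration. Therefore
\[
|z(r)|\le|z(0)|+|z(S)|+2\sqrt\kappa\int_0^S\re^{-\frac{\kappa(r-r')^2}{2S}}\re^{-\kappa\varphi(r')}\bigl(|\hat F(r')|+|\hat G(r')|\bigr)\,\rd r'.
\]
Sum over $|\xi|\le\rho$. The Gaussian factor has integral at most $\sqrt{2\pi S/\kappa}$, which handles $F$. For $G$, bound that factor by $1$ and use $\re^{-\kappa\varphi(r')}\|G(r')\|_\bA\le\re^{-r'}\|G\|_{(\kappa-1)}$.
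\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
The solutions defining $K_{t,M}$ are bounded in $\bA$ by some $M'=M'(d,\sigma,M)$. By interpolation they are continuous in time with values in $\bA$. Choose $0<\delta\le t/M$ with $4C_0M'\sqrt\delta\le1$, and set
\[
\Lambda=2+A/\delta,\qquad R=2\sqrt\Lambda,\qquad S=\delta N^2,\qquad\eps=\re^{-AN^2}.
\]
Fix $L$, and note that $R$ does not depend on it. Below, $N$ is large, and the constants $C_m$ are independent of $N$ and $r$.

\emph{Step 1: the equations for the differences.} Let $u^0,\dots,u^L$ be solutions as above with $u^j(t)=u^0(t)+jh_N$. For $0\le r\le S$, $m\ge1$ and $0\le j\le L-m$, define
\[
U^j(r,x)=\frac1Nu^j\Bigl(t-\frac r{N^2},\frac xN\Bigr),\qquad
w_m^j=\frac1{m!\,\eps^m}\sum_{i=0}^m(-1)^{m-i}\binom miU^{j+i}.
\]
Then $\|U^j(r)\|_\bA\le M'/N$, $w_1^j(0)=v_N$, and $w_m^j(0)=0$ for $m\ge2$. The distribution $\partial_rU^j+\Delta U^j-\Pi\dv(U^j\otimes U^j)$ does not depend on $j$. The Leibniz rule for finite differences therefore gives
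\[
\partial_rw_m^j+\Delta w_m^j=\Pi\dv(F_m^j+G_m^j),
\]
where
\[
F_m^j=U^j\otimes w_m^j+w_m^j\otimes U^{j+m},\qquad G_m^j=\sum_{k=1}^{m-1}w_k^j\otimes w_{m-k}^{j+k}.
\]

\emph{Step 2: growth at a rate linear in $m$.} We apply \eqref{eq:Carleman} with $\kappa_m=m\Lambda-1\ge1$. Since $\kappa_mS\ge mAN^2$,
\[
\re^{-\kappa_mS}\|w_m^j(S)\|_\bA\le\frac{2^mM'}{m!\,N}.
\]
By the choice of $\delta$,
\[
C_0\sqrt S\,\|F_m^j\|_{(\kappa_m)}\le2C_0M'\sqrt\delta\,\|w_m^j\|_{(\kappa_m)}\le\tfrac12\|w_m^j\|_{(\kappa_m)},
\]
so this term can be absorbed. Finally, $\kappa_k+\kappa_{m-k}=\kappa_m-1$, so
\[
\|G_m^j\|_{(\kappa_m-1)}\le\sum_{k=1}^{m-1}\|w_k^j\|_{(\kappa_k)}\|w_{m-k}^{j+k}\|_{(\kappa_{m-k})}.
\]
By induction on $m$, we obtain $\|w_m^j\|_{(\kappa_m)}\le C_m$. As $\kappa_m\varphi(r)\le\frac12mR^2r$, it follows that
\begin{equation}\label{eq:growth}
\|w_m^j(r)\|_\bA+N\|F_m^j(r)\|_\bA+\|G_m^j(r)\|_\bA\le C_m\re^{\frac12mR^2r},\qquad0\le r\le S.
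\end{equation}

\emph{Step 3: comparison with the Picard terms.} Put $\tilde w_m(r)=W_m[P_{\le R}v_N](-r)$ and $\tilde G_m=\sum_{k=1}^{m-1}\tilde w_k\otimes\tilde w_{m-k}$. Both have spectrum in $\{|\xi|\le mR\}$, and
\[
\partial_r\tilde w_m+\Delta\tilde w_m=\Pi\dv\tilde G_m.
\]
By \eqref{eq:Wbound}, both are bounded in $\bA$ uniformly in $N$, locally uniformly in $r$. We claim that
\begin{equation}\label{eq:compare}
\lim_{N\to\infty}\|w_m^j(r)-\tilde w_m(r)\|_\bA=0\qquad\text{for every }r\ge0.
\end{equation}
Assume this for all orders less than $m$. Then, by \eqref{eq:growth},
\begin{equation}\label{eq:source}
\|(F_m^j+G_m^j-\tilde G_m)(r)\|_\bA\to0\qquad\text{for every }r\ge0.
\end{equation}
In particular, $\|P_{>mR}(F_m^j+G_m^j)(r)\|_\bA\to0$. Apply \eqref{eq:high} with $\rho=mR$. Since $\frac34m^2R^2>\frac12mR^2$, \eqref{eq:growth} shows that the boundary term tends to zero and that dominated convergence applies to the integral. Thus $\|P_{>mR}w_m^j(r)\|_\bA\to0$.

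The remaining part $z=P_{\le mR}w_m^j-\tilde w_m$ satisfies $z(0)=0$ and
\[
\partial_rz+\Delta z=\Pi\dv P_{\le mR}(F_m^j+G_m^j-\tilde G_m).
\]
On frequencies $|\xi|\le mR$, the operators $\Delta$ and $\Pi\dv$ are bounded independently of $N$. Duhamel's formula, \eqref{eq:source} and dominated convergence give $\|z(r)\|_\bA\to0$. This proves \eqref{eq:compare}.

Taking $m=1$ and $r=0$ in \eqref{eq:compare} gives $\|P_{>R}v_N\|_\bA\to0$. Let $v$ be a limit point of $P_{\le R}v_N(x_N+\cdot)$. The maps $W_m$ commute with translations and respect $\wto$. So \eqref{eq:growth} and \eqref{eq:compare} give
\[
\|W_m[v](-r)\|_{L^\infty}\le C_m\re^{\frac12mR^2r}\qquad\text{for all }r\ge0,\ m\le L.
\]
Since $L$ is arbitrary, $v$ is $R$-tame.
\end{proof}

\section{Lower bounds and proof of singularity}\label{sec:sing}

\subsection{Lower bound for two plane waves}
In this subsection and the next, $R>0$ is fixed and ``tame'' means $R$-tame.

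\begin{lemma}\label{lem:waves}
Let $p,q\in\RR^d\setminus\{0\}$ have length at most $R$, and let $a,b\in\CC^d\setminus\{0\}$ satisfy $a\cdot p=b\cdot q=0$. Suppose that
\begin{equation}\label{eq:generic}
a\cdot q\ne0,\qquad|q+mp|\ne|p|\quad\text{for all integers }m\ge0.
\end{equation}
Then $ae_p+\tau be_q$ fails to be tame for some $\tau\in\RR$.
\end{lemma}

\begin{proof}
Put $q_m=q+mp$, which is non-zero because $a\cdot q_m=a\cdot q$. Define $b_0=b$ and
\[
b_{m+1}=\Pi_{q_{m+1}}\bigl[(a\cdot q)b_m+(b_m\cdot p)a\bigr].
\]
Then $b_m\cdot q_m=0$ and
\begin{equation}\label{eq:chain}
B(ae_p,b_me_{q_m})+B(b_me_{q_m},ae_p)=-\ri\,b_{m+1}e_{q_{m+1}}.
\end{equation}
No $b_m$ vanishes. Indeed, if $b\cdot p=0$, then $b_m=(a\cdot q)^mb$. Otherwise, we use
\[
b_{m+1}\cdot p=(a\cdot q)(b_m\cdot p)\Bigl(1-\frac{2p\cdot q_{m+1}}{|q_{m+1}|^2}\Bigr)=(a\cdot q)(b_m\cdot p)\frac{|q_m|^2-|p|^2}{|q_{m+1}|^2}
\]
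together with \eqref{eq:generic}.

Since $B(ae_p,ae_p)=0$, we have $W_m[ae_p]=0$ for $m\ge2$. By \eqref{eq:chain} and induction, the coefficient of $\tau$ in $W_{m+1}[ae_p+\tau be_q](-r)$ is therefore $\ri^mg_m(r)b_me_{q_m}$, where $g_0(r)=\re^{|q|^2r}$ and
\[
g_{m+1}'=|q_{m+1}|^2g_{m+1}+\re^{|p|^2r}g_m,\qquad g_{m+1}(0)=0.
\]
Each $g_m$ is positive on $(0,\infty)$, and $g_m(r)\ge g_m(1)\re^{|q_m|^2(r-1)}$ for $r\ge1$. If all the fields $ae_p+\tau be_q$ were tame, Lemma~\ref{lem:tame}\,(iii) would give $|q+mp|^2\le(m+1)R^2$ for every $m$. This is false for large $m$.
\end{proof}

\begin{lemma}\label{lem:translates}
Let $v\in\bA_R\cap L^2(\RR^d)$. If every finite complex linear combination of translates of $v$ is tame, then $v=0$.
\end{lemma}

\begin{proof}
By Plancherel's theorem, $\hat v=\theta(\xi)\,\rd\xi$ for some $\theta\in L^1$. The assumption says that $g(D)v$ is tame whenever $g$ is a finite linear combination of the functions $\xi\mapsto\re^{\ri x\cdot\xi}$. Such combinations are dense in $L^1(|\theta|\,\rd\xi)$. By Lemma~\ref{lem:tame}\,(i), $g(D)v$ is tame for every bounded Borel function $g$.

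Suppose that $v\ne0$. The Lebesgue points $\xi\ne0$ of $\theta$ with $\theta(\xi)\ne0$ and $\theta(\xi)\cdot\xi=0$ form a set of positive measure. Choose $p$ in this set, and let $a=\theta(p)$. Condition \eqref{eq:generic} excludes only a null set of $q$. We can therefore choose $q$ in the same set satisfying it, and we let $b=\theta(q)$. Let $\chi_\eta$ be the indicator function of $\{|\xi|\le\eta\}$, normalised to have integral one. For each $\tau\in\RR$,
\[
\bigl(\chi_\eta(D-p)+\tau\chi_\eta(D-q)\bigr)v\wto ae_p+\tau be_q\qquad\text{as }\eta\to0.
\]
All these limits are tame, contrary to Lemma~\ref{lem:waves}.
\end{proof}

\subsection{Spaces of large dimension}

\begin{prop}\label{prop:rigid}
Let $N\to\infty$ along a sequence with $N^d\in\NN$. Let $Y_N\subset\bA_R$ be complex vector spaces of $2\pi N$-periodic fields with $\dim Y_N=N^d$. Then there are $v_N\in Y_N$, bounded in $\bA$, and points $x_N$ such that $v_N(x_N+\cdot)$ has a limit point which is not tame.
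\end{prop}

\begin{proof}
Suppose that all such limit points are tame. The same is then true for the spaces $\re^{y_N\cdot D}Y_N$, for any bounded sequence $y_N\in\RR^d$. Indeed, the operators $\re^{\pm y_N\cdot D}$ are uniformly bounded on $\bA_R$. Along a subsequence with $y_N\to y$, their symbols converge uniformly on $\{|\xi|\le R\}$, and Lemma~\ref{lem:tame}\,(ii) applies. In what follows, $C$ depends only on $d$ and $R$.

\emph{Step 1: an almost invariant space.} Give $\TT_N=(\RR/2\pi N\ZZ)^d$ Lebesgue measure, of total mass $(2\pi N)^d$. We work in the finite-dimensional subspace of $L^2(\TT_N;\CC^d)$ with frequencies $|\xi|\le R$. There are at most $CN^d$ such frequencies, so Cauchy--Schwarz gives
\begin{equation}\label{eq:AL2}
\|v\|_\bA\le C\|v\|_{L^2(\TT_N)}
\end{equation}
on this subspace. Let $Q_y$ be the orthogonal projection onto $\re^{y\cdot D}Y_N$. Given a basis $(\phi_i)$ of $Y_N$, put
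\[
\psi(y)=\log\det\bigl(\langle\re^{y\cdot D}\phi_i,\re^{y\cdot D}\phi_j\rangle\bigr)_{i,j},\qquad y\in\RR^d.
\]
Then $\psi(y+y')-\psi(y)$ is the logarithm of the determinant of $Q_y\re^{2y'\cdot D}Q_y$ on the range of $Q_y$. Expanding to second order in $y'$ gives $\partial_k\psi=2\tr(Q_yD_kQ_y)$ and
\[
\partial_k^2\psi=4\tr\bigl(Q_yD_k(1-Q_y)D_kQ_y\bigr)=2\|[D_k,Q_y]\|_{\mathrm{HS}}^2.
\]
In particular, $|\nabla\psi|\le2RN^d$. By the divergence theorem, the mean of $\Delta\psi$ over $\{|y|\le\rho\}$ is at most $2dRN^d/\rho$. So, for every $\rho>0$, there is $y_N$ with $|y_N|\le\rho$ and
\begin{equation}\label{eq:commutator}
\sum_{k=1}^d\|[D_k,Q_{y_N}]\|_{\mathrm{HS}}^2\le\frac{dRN^d}\rho.
\end{equation}

\emph{Step 2: choice of a base point.} Fix $\ell\in\NN$, and take $\rho=2dR\ell\omega_\ell$, where $\omega_\ell$ is the volume of a ball of radius $\ell$. Let $\Gamma_N(x,x')$ be the matrix-valued kernel of $Q_{y_N}$. For a unit vector $a\in\CC^d$, the field $v=\Gamma_N(\cdot,x')a$ lies in $\re^{y_N\cdot D}Y_N$ and satisfies $\|v\|_{L^2(\TT_N)}^2=\bar a\cdot v(x')\le\|v\|_\bA$. By \eqref{eq:AL2},
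\begin{equation}\label{eq:columns}
\|\Gamma_N(\cdot,x')a\|_{L^2(\TT_N)}+\|\Gamma_N(\cdot,x')a\|_\bA\le C.
\end{equation}
Thus $\Gamma_N$ is bounded, and it is band-limited in both variables. By Bernstein's inequality, each of its derivatives is bounded uniformly in $N$ and $\ell$.

The kernel of $[D_k,Q_{y_N}]$ is $-\ri(\partial_{x_k}+\partial_{x_k'})\Gamma_N$. Hence the left-hand side of \eqref{eq:commutator} equals $\int_{\TT_N}\Theta$, where
\[
\Theta(x')=\int_{\TT_N}|(\nabla_x+\nabla_{x'})\Gamma_N(x,x')|^2\,\rd x.
\]
Since $\int_{\TT_N}\tr\Gamma_N(x,x)\,\rd x=N^d$, our choice of $\rho$ gives
\[
\int_{\TT_N}\Bigl(\tr\Gamma_N(x,x)-\ell\int_{|z|\le\ell}\Theta(x+z)\,\rd z\Bigr)\rd x\ge\frac{N^d}2.
\]
At some point $x_N$, the integrand is at least $c=\frac12(2\pi)^{-d}$. By \eqref{eq:columns},
\[
\tr\Gamma_N(x_N,x_N)\ge c,\qquad\int_{|z|\le\ell}\Theta(x_N+z)\,\rd z\le C/\ell.
\]

\emph{Step 3: passage to the limit.} Keep $\ell$ fixed, so that $(y_N)$ is bounded. Along a subsequence, $\Gamma_N(x_N+x,x_N+x')$ converges in $C^\infty_{\mathrm{loc}}(\RR^{2d})$ to a kernel $\Gamma^\ell$. By Step~2, Fatou's lemma and the first paragraph of the proof:
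\begin{enumerate}[label=(\alph*)]
\item $\tr\Gamma^\ell(0,0)\ge c$;
\item each field $\Gamma^\ell(\cdot,x')a$ has norm at most $C|a|$ in $\bA_R$ and in $L^2(\RR^d)$;
\item every finite sum $\sum_i\Gamma^\ell(\cdot,x_i')a_i$, with $x_i'\in\RR^d$ and $a_i\in\CC^d$, is tame;
\item $\iint_{|x|,|x'|\le\ell}|(\nabla_x+\nabla_{x'})\Gamma^\ell|^2\,\rd x\,\rd x'\le C/\ell$.
\end{enumerate}
Now let $\ell\to\infty$ along a subsequence on which $\Gamma^\ell\to\Gamma$ in $C^\infty_{\mathrm{loc}}$. Properties (a) and (b) persist, and so does (c), by (b) and Lemma~\ref{lem:tame}\,(i). By (d), $\Gamma(x,x')=\Gamma(x-x',0)$. By (a), the field $v=\Gamma(\cdot,0)a$ is non-zero for some $a$. It lies in $\bA_R\cap L^2(\RR^d)$, and all finite linear combinations of its translates are tame. This contradicts Lemma~\ref{lem:translates}.
\end{proof}

\subsection{Proof of singularity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
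Suppose that $\gamma(K_{t,M})>0$ for some $M$. Choose $A>0$ such that $\lambda_j\ge\exp(-Aj^{2/d})$ for infinitely many $j$, and let $N=j^{1/d}$ run through the corresponding values. Let $R$ be given by Proposition~\ref{prop:blowup}. Define
\[
E_N=\{h(\cdot/N):h\text{ lies in the span of the first }N^d\text{ eigenvectors}\}.
\]
For such $h$ we have $\|h\|_\gamma\le\re^{AN^2/2}\|h\|_{L^2}$. By Lemmas~\ref{lem:Borel} and~\ref{lem:AP}, a small multiple of $h$ is a difference of two elements of $K_{t,M}\subset H^\sigma$. Hence $E_N\subset\bA$.

Let $v_N\in E_N$ be bounded in $\bA$. The steps \eqref{eq:step} satisfy
\[
\|h_N\|_\gamma\le N\re^{-AN^2/2}\|v_N\|_\bA\to0.
\]
By Lemma~\ref{lem:AP}, Proposition~\ref{prop:blowup} applies to every such sequence. Its first conclusion shows that the norm of $P_{>R}\colon E_N\to\bA$ tends to zero. The same holds on $E_N+\ri E_N$, because taking real or imaginary parts does not increase the $\bA$ norm. For large $N$, the space
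\[
Y_N=P_{\le R}(E_N+\ri E_N)\subset\bA_R
\]
therefore has complex dimension $N^d$. Moreover, each bounded sequence in $Y_N$ has the form $P_{\le R}(v_N+\ri v_N')$ with $v_N,v_N'\in E_N$ bounded.

Consider any limit point of translates of such a sequence by points $x_N$. Passing to a further subsequence, we can write it as $v+\ri v'$, where
\[
P_{\le R}v_N(x_N+\cdot)\wto v,\qquad P_{\le R}v_N'(x_N+\cdot)\wto v'.
\]
Proposition~\ref{prop:blowup}, applied to $v_N+\tau v_N'$, shows that $v+\tau v'$ is $R$-tame for every real $\tau$. By Lemma~\ref{lem:tame}\,(iii), so is $v+\ri v'$. This contradicts Proposition~\ref{prop:rigid}. Hence $\gamma(K_{t,M})=0$ for every $M$, and $\gamma(\cR_t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\gamma$ be a Gaussian measure on $\cD'$. By the zero--one law for measurable subspaces, $\gamma(H)\in\{0,1\}$. If $\gamma(H)=0$, there is nothing to prove. Otherwise $\gamma$ is a Gaussian measure on $H$, and by Theorem~\ref{thm:main} we may assume that it is not thick.

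Fix $M$. Take $\nu$, $b$ and $c$ from Lemma~\ref{lem:ball}, and then $Z_N$ from Lemma~\ref{lem:cover}. We have $\gamma(Z_N)\to1$ and $\nu(Z_N)\le\exp(-cN^{d+2})$ for large $N$, so $\nu\perp\gamma$. Taking the union over $M$ gives $(\Phi_t)_\#(\1_{\WP(t)}\gamma_0)\perp\gamma$. Finally, $\nu_t\ll(\Phi_t)_\#(\1_{\WP(t)}\gamma_0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Let $\gamma_0=\Law(\vartheta)$ and $\gamma=\Law(\bar u+\Psi_T\vartheta)$. Pushing forward by a bounded linear map does not increase Cameron--Martin norms. So, by \eqref{eq:CM} and Lemma~\ref{lem:BT},
\[
\|\Psi_Th\|_\gamma\le\|h\|_{\gamma_0}\le\re^{CN^2}\|\Psi_Th\|_{L^2},\qquad h\in V_N.
\]
The space $\Psi_TV_N$ has dimension $j=\dim V_N\sim N^d$. It thus contains a non-zero vector orthogonal to the first $j-1$ eigenvectors of $\gamma$. Applying the last inequality to this vector gives $\lambda_j\ge\re^{-2CN^2}$. Hence $\gamma$ is thick, and Theorem~\ref{thm:main} applies.
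\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
By the local theory, $T^*$ is lower semicontinuous on $H^\sigma$, and hence Borel on $\cD'$. For rational $q>0$, define the Borel function
\[
\tau_q(u_0)=\inf\{s\in\QQ\cap(0,q):s+T^*(\tilde\Phi_s(u_0))>q\},\qquad\inf\emptyset=\infty.
\]
Let $\cC$ be the set of $t>0$ such that $\nu_0(\tau_q=t)>0$ for some $q$. This set is countable.

Suppose that $t>0$ and $\tilde\Phi_t(u_0)\in H^\sigma\setminus\cR_t$. Choose a rational $q$ with $t<q<t+T^*(\tilde\Phi_t(u_0))$. By \eqref{eq:consistent}, every rational $s\in(t,q)$ belongs to the set defining $\tau_q(u_0)$. No $s<t$ does, since that would put $\tilde\Phi_t(u_0)$ in $\cR_t$. Thus $\tau_q(u_0)=t$. It follows that, for $t\notin\cC$, the measure $(\tilde\Phi_t)_\#\nu_0$ is concentrated on $\cR_t\cup(\cD'\setminus H^\sigma)$. This set is $\gamma$-null by Theorem~\ref{thm:main}.

For the converse, let $(t_k)_{k\ge1}$ be a sequence of positive times containing $\cC$. Let $\cE$ be the space of all real, mean-zero, divergence-free distributions, and fix $g\in\cE\setminus H$. We prescribe the trajectories as follows. A datum $kg+h$, with $k\ge1$ and $h\in H$, stays fixed on $[0,t_k)$ and jumps to $\re^{t_k\Delta}h$ at time $t_k$. Other data outside $H^\sigma$ stay fixed forever. Once in $H^\sigma$, a trajectory follows the local solution, and it equals $g$ from the blow-up time on, if there is one. These maps are Borel and satisfy \eqref{eq:consistent}. Let $\nu_0=\sum_{k\ge1}2^{-k}\Law(kg+h)$, where $h$ has law $\mu_0$. Then $(\tilde\Phi_{t_k})_\#\nu_0\ge2^{-k}\mu_{t_k}$ for every $k$.
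\end{proof}

\end{document}
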